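\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dA}{\,dA}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dz}{\partial}
\newcommand{\Sol}{\mathfrak S}
\newcommand{\Cauchy}{\mathcal C}
\newcommand{\Beurling}{\mathcal B}

\title[The variational formula for David maps]
{A Neumann series proof of the Orlicz variational formula for David maps}
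\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Matsuda's theorem that, in exponential Orlicz
coordinates, the principal solution of a David-type Beltrami equation is a
locally $C^{1,1}$ function of its coefficient. We differentiate the Neumann
series term by term. Cauchy's estimate and one truncation show that each
derivative of the $n$th term costs only a factor $n$. This gives $C^k$
dependence whenever the exponential moment index exceeds $4k+4$, and hence
also smoothness on the Orlicz heart. A spiral example shows that $C^{1,1}$
dependence can fail at index $10$.
\end{abstract}

\maketitle

\section{Introduction}

For a compactly supported coefficient with $\|\mu\|_\infty<1$, the Beltrami
equation
\[
  \dbar f=\mu\,\dz f
\]
is solved by a series in the Beurling transform $\Beurling$ \cite{Boj}. The
principal solution, normalized by $f(z)=z+O(1/z)$ at infinity, satisfies
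\begin{equation}\label{eq:neumann}
  \dbar f=\sum_{n\ge1}T_n(\mu),\qquad
  T_1(\mu)=\mu,\quad T_{n+1}(\mu)=\mu\,\Beurling T_n(\mu).
\end{equation}
The terms are polynomials in $\mu$ and decay geometrically, which explains
the holomorphic dependence found by Ahlfors and Bers \cite{AB}. David
\cite{David} extended the existence theory to coefficients whose distortion
$K_\mu=(1+|\mu|)/(1-|\mu|)$ is exponentially integrable. For these
coefficients the terms decay like a power of $n$, and Astala, Gill, Rohde
and Saksman determined the best power \cite[Theorem~3.1]{AGRS}.

Matsuda \cite{Mat} studied how David's solution depends on the coefficient,
in the following coordinates. Let $\mathcal U\subset\C$ be a bounded domain
and let $\Phi(s)=e^s-s-1$. The Orlicz space $L^\Phi_{\mathcal U}(\C)$
consists of the functions vanishing off $\mathcal U$ for which
\[
  \|\nu\|_\Phi=\inf\Bigl\{\lambda>0:
  \int_{\mathcal U}\Phi(|\nu|/\lambda)\dA\le1\Bigr\}
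\]
is finite. For such $\nu$ put
\[
  F(\nu)=\frac{\nu}{1+\sqrt{1+|\nu|^2}},\qquad
  p(\nu)=\sup\Bigl\{a>0:\int_{\mathcal U}e^{a|\nu|}\dA<\infty\Bigr\}.
\]
Let $\Sol(\nu)=f_\nu$ be the principal solution with coefficient $F(\nu)$,
and let $\mathscr D_\Lambda=\{\nu:p(\nu)>\Lambda\}$. The main theorem of
\cite{Mat} says that $\Sol$ is locally $C^{1,1}$ on $\mathscr D_\Lambda$, and
identifies its derivative, when $\Lambda>2\max\{p_{\mathrm{res}},8\}$. Here
$p_{\mathrm{res}}$ is a universal constant from a weighted resolvent
estimate. That theorem is contained in the case $k=2$ of the following one.

\begin{introthm}[Main Theorem~\ref{thm:main}]\label{intro:main}
If $k\ge1$ and $\Lambda\ge4k+4$, then
$\Sol:\mathscr D_\Lambda\to W^{1,2}_{\loc}(\C)$ is real Fr\'echet $C^k$ in
every local Sobolev norm. In particular it is locally $C^{1,1}$ when
$\Lambda\ge12$. Its derivative $V=D\Sol_\nu[\eta]$ is characterized in
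$W^{1,2}_{\loc}(\C)$ by
\[
  (\dbar-F(\nu)\dz)V=DF_\nu(\eta)\,\dz f_\nu,\qquad
  V(z)=O(1/z)\quad(z\to\infty).
\]
\end{introthm}

The proof in \cite{Mat} rests on the BMO majorants and the weighted resolvent
estimate of Astala--Iwaniec--Martin \cite[Section~20.4]{AIM}, and on the
optimal area distortion theorem for David maps \cite{AGRS}. It derives
uniform logarithmic bounds for Jacobians, solves the linearized equation in
the image plane, and pulls the solution back by $f_\nu$.

We use none of these tools. Theorem~\ref{intro:main} follows by summing the
single estimate
\begin{equation}\label{eq:intro-key}
  \bigl\|D^k_\nu\,T_n(F(\nu))\bigr\|\le C\,n^{k-b},\qquad 0<b<p(\nu)/4 .
\end{equation}
For $k=0$ this is the known decay of the series. In a bounded direction,
Cauchy's estimate gives the derivatives the same decay. A general direction
is cut at a height proportional to $n$. The lower part contributes the
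factor $n^k$, and the upper part is exponentially small.

The decay estimate and its proof are due to \cite{AGRS}, building on
\cite{David}. We include that proof, so the estimates rely only on the $L^s$
boundedness of $\Beurling$ and on Astala's theorem for ordinary
quasiconformal maps. Weighing an exponentially large bound against an
exponentially small set is also an idea from those two papers. The
coordinates, and the observation that the derivatives of $F$ are
$O(1-|F|)$, are Matsuda's. Our contribution is \eqref{eq:intro-key} for
$k\ge1$ and its use in place of the linear theory.

Section~\ref{sec:prelim} states the results we quote.
Section~\ref{sec:estimates} treats the coordinates and the decay of the
series, and Section~\ref{sec:variation} proves Theorem~\ref{intro:main}.
Section~\ref{sec:heart}, which the proof does not need, deduces smoothness
on the Orlicz heart and answers a question from \cite{Mat} about the moment
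threshold.

\section{Preliminaries}\label{sec:prelim}

A dilation moves $\mathcal U$ into the unit disk $\D$. It preserves $p(\nu)$,
conjugates the principal solutions, and replaces the norms by equivalent
ones. Extending by zero, we may therefore assume $\mathcal U=\D$. We write
$L^\Phi=L^\Phi_\D(\C)$, and we extend all functions on $\D$ by zero.

\subsection{The Cauchy and Beurling transforms}

For $\omega\in L^2(\D)$ let $\Cauchy\omega=\omega*(\pi z)^{-1}$. Then
$\dbar\Cauchy\omega=\omega$, $\dz\Cauchy\omega=\Beurling\omega$, and
$\Cauchy\omega=O(1/z)$ at infinity. The operator $\Beurling$ is an isometry
of $L^2(\C)$ and is bounded on $L^s(\C)$, uniformly for $2\le s\le4$
\cite[Chapter~4]{AIM}. Since $1/z$ is locally integrable,
$\Cauchy:L^2(\D)\to W^{1,2}(B)$ is bounded for every disk $B$.

\subsection{Principal solutions and area distortion}

The first theorem defines the map $\Sol$. We use it only to recognize the
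sum of the series as the principal solution.

\begin{theorem}[David, Iwaniec--Martin; {\cite[Theorem~1.3]{AGRS}}]
\label{thm:david}
Let $\mu$ vanish off $\D$, with $e^{qK_\mu}\in L^1(\D)$ for some $q>0$, and
let $Q(t)=t^2/\log(e+t)$. The Beltrami equation has exactly one homeomorphic
solution $f^\mu\in W^{1,Q}_{\loc}(\C)$ with $f^\mu(z)=z+O(1/z)$ at infinity.
Every solution in $W^{1,Q}_{\loc}(\C)$ equals $\phi\circ f^\mu$ for an entire
function $\phi$.
\end{theorem}

\begin{theorem}[Astala \cite{As}; see \cite{EH} and
{\cite[Theorem~13.1.4]{AIM}}]\label{thm:astala}
Let $\mu$ vanish off $\D$, with $K_\mu\le K$ for a constant $K$. For every
measurable $E\subset\D$,
\[
  \int_E J_{f^\mu}\dA=|f^\mu(E)|\le\pi K|E|^{1/K}.
\]
\end{theorem}

\section{Orlicz coordinates and the Neumann series}\label{sec:estimates}

\subsection{The coordinates}

The elementary facts in this subsection also appear in
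\cite[Section~3]{Mat}. Since $e^s\le2+2\Phi(s)$,
\begin{equation}\label{eq:ball}
  \int_\D e^{|h|}\dA\le2\pi+2\qquad(\|h\|_\Phi\le1).
\end{equation}
Thus $L^\Phi$ embeds continuously in $L^s(\D)$ for every $s<\infty$. If
$0<p<p(\nu_*)$, choose $\theta\in(0,1)$ with $p/\theta<p(\nu_*)$. The
inequality $e^{p|\nu_*+h|}\le e^{p|\nu_*|/\theta}+e^{p|h|/(1-\theta)}$ and
\eqref{eq:ball} give
\begin{equation}\label{eq:local}
  \sup_{\|\nu-\nu_*\|_\Phi<r}\int_\D e^{p|\nu|}\dA<\infty,
  \qquad r=(1-\theta)/p .
\end{equation}
In particular $\mathscr D_\Lambda$ is open.

\begin{lemma}[The coordinate map]\label{lem:F}
There are constants $c_j$ such that, for all $\xi\in\C$,
\begin{equation}\label{eq:F}
  |F(\xi)|\le1-\frac1{1+|\xi|},\qquad
  \|D^jF_\xi\|_{\op}\le\frac{c_j}{1+|\xi|}\quad(j\ge1).
\end{equation}
For $1\le s<\infty$, the map $\nu\mapsto F(\nu)$ is $C^\infty$ from $L^\Phi$
to $L^s(\D)$, and its derivatives are the pointwise ones.
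\end{lemma}

\begin{proof}
The first bound holds because $\sqrt{1+|\xi|^2}\ge|\xi|$. The function
$G(\xi,t)=\xi/(t+\sqrt{t^2+|\xi|^2})$ is homogeneous of degree zero and is
smooth near the compact hemisphere $\{|\xi|^2+t^2=1,\ t\ge0\}$. As
$F(\xi)=G(\xi,1)$, we get $D^jF_\xi=O((1+|\xi|)^{-j})$.

All derivatives of $F$ are therefore bounded. By Taylor's formula,
\[
  \bigl|(D^jF_{\nu+h}-D^jF_\nu-D^{j+1}F_\nu[h,\cdot\,])[h_1,\dots,h_j]\bigr|
  \le c_{j+2}|h|^2|h_1|\cdots|h_j|
\]
for $j\ge0$. H\"older's inequality and the embedding
$L^\Phi\subset L^{(j+2)s}$ finish the proof.
\end{proof}

\subsection{Decay of the terms}

The next lemma is \cite[Theorem~3.1]{AGRS} in our normalization, and we
follow the argument given there.

\begin{lemma}[Power decay]\label{lem:decay}
Let $0<b<p/4$, and let $w\ge1$ satisfy $\int_\D e^{pw}\dA\le M$. If
$|a|\le1-1/w$ on $\D$, then
\[
  \|T_n(a)\|_2\le C(b,p,M)\,n^{-b}\qquad(n\ge1).
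\]
\end{lemma}

\begin{proof}
Let $E_n=\{z\in\D:w>n/b\}$, so that $|E_n|\le Me^{-pn/b}$. Off $E_n$ we have
$|a|\le e^{-b/n}$. Hence $x_n=\|T_n(a)\|_2$ satisfies $x_1\le\sqrt\pi$ and
\begin{equation}\label{eq:recursion}
  x_n\le e^{-b/n}x_{n-1}+\|\chi_{E_n}T_n(a)\|_2\qquad(n\ge2).
\end{equation}
Let $0<\rho<1$ and $K=(1+\rho)/(1-\rho)$. For $|\lambda|=\rho$, the map
$g=f^{\lambda a}$ is $K$-quasiconformal, with
$\dbar g=\sum_n\lambda^nT_n(a)$ and $|\dbar g|^2\le J_g/(1-\rho^2)$.
Cauchy's estimate in $\lambda$ and Theorem~\ref{thm:astala} give
\[
  \|\chi_{E_n}T_n(a)\|_2\le C_\rho\,\rho^{-n}|E_n|^{1/(2K)}
  \le C\exp\Bigl(\frac nK\Bigl(K\log\frac1\rho-\frac p{2b}\Bigr)\Bigr).
\]
As $\rho\uparrow1$ we have $K\log(1/\rho)\to2<p/(2b)$. So for a suitable
fixed $\rho$ the right side is $Ce^{-cn}$ with $c>0$. Since
$(n+1)^be^{-b/n}\le n^b$, \eqref{eq:recursion} yields
\[
  (n+1)^bx_n\le n^bx_{n-1}+C(n+1)^be^{-cn}.
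\]
The last term is summable, so $(n+1)^bx_n$ is bounded.
\end{proof}

\section{Variation on the high-moment domain}\label{sec:variation}

\begin{mainthm}\label{thm:main}
Let $k\ge1$ and $\Lambda\ge4k+4$, and let $B\subset\C$ be a bounded disk. The
map $\Sol:\mathscr D_\Lambda\to W^{1,2}(B)$ is real Fr\'echet $C^k$. For
$\nu\in\mathscr D_\Lambda$ and $\eta\in L^\Phi_{\mathcal U}(\C)$, the function
$V=D\Sol_\nu[\eta]$ is the only solution in $W^{1,2}_{\loc}(\C)$ of
\begin{equation}\label{eq:linearized}
  (\dbar-F(\nu)\dz)V=DF_\nu(\eta)\,\dz f_\nu,\qquad
  V(z)=O(1/z)\quad(z\to\infty).
\end{equation}
If $\Lambda\ge12$, each $\nu_*\in\mathscr D_\Lambda$ is the center of a
Luxemburg ball $\mathcal V\subset\mathscr D_\Lambda$ with the following
property. There is $C$ such that, for $\nu,\nu+h\in\mathcal V$ and all $\eta$,
\begin{align}
  \|D\Sol_\nu[\eta]\|_{W^{1,2}(B)}&\le C\|\eta\|_\Phi,\label{eq:first}\\
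  \|f_{\nu+h}-f_\nu-D\Sol_\nu[h]\|_{W^{1,2}(B)}&\le C\|h\|_\Phi^2,
  \label{eq:second}\\
  \|(D\Sol_{\nu+h}-D\Sol_\nu)[\eta]\|_{W^{1,2}(B)}
  &\le C\|h\|_\Phi\|\eta\|_\Phi .\label{eq:third}
\end{align}
\end{mainthm}

\subsection{Derivatives of one term}

Put $\psi_n(\nu)=T_n(F(\nu))$. We write $[h^k]$ for the argument
$[h,\dots,h]$ of a $k$-linear map.

\begin{proposition}[Termwise estimate]\label{prop:key}
Each $\psi_n:L^\Phi\to L^2(\D)$ is $C^\infty$. If $0<b<p/4$ and
$\int_\D e^{p|\nu|}\dA\le M$, then
\[
  \|D^k\psi_n(\nu)\|_{\op}\le C(k,b,p,M)\,n^{k-b}\qquad(k\ge0,\ n\ge1).
\]
\end{proposition}

\begin{proof}
Let $w=1+|\nu|$. The case $k=0$ is Lemma~\ref{lem:decay} together with
\eqref{eq:F}, so let $k\ge1$.

\smallskip\noindent\emph{Step 1: an exponential bound in all directions.}
For functions $a_1,\dots,a_n$ on $\D$ and exponents $s_j\in[4,\infty]$ with
$\sum_j1/s_j=1/4$, we have
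\begin{equation}\label{eq:holder}
  \|a_1\Beurling(a_2\Beurling(\cdots\Beurling a_n))\|_2
  \le A^n\prod_j\|a_j\|_{s_j},
\end{equation}
where $A$ is absolute. To see this, write $a_n=a_n\chi_\D$ with
$\chi_\D\in L^4$, and apply H\"older's inequality from right to left. All
the intermediate exponents lie in $[2,4]$, where $\Beurling$ is uniformly
bounded. In particular $T_n:L^{4n}(\D)\to L^2(\D)$ is a continuous complex
polynomial, and $\psi_n$ is $C^\infty$ by Lemma~\ref{lem:F}.

By the product rule, $D^k\psi_n(\nu)[h_1,\dots,h_k]$ is a sum of $n^k$
expressions as in \eqref{eq:holder}, one for each distribution of the $k$
directions among the $n$ factors. A factor that receives $m\ge1$ directions
is bounded pointwise by $c_m$ times the product of their moduli, and we give
it the exponent $4k/m$. The other factors equal $F(\nu)$ and are bounded by
$1$. Hence
\begin{equation}\label{eq:crude}
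  \|D^k\psi_n(\nu)[h_1,\dots,h_k]\|_2\le A_k^n\prod_i\|h_i\|_{4k},
\end{equation}
with $A_k$ depending only on $k$.

\smallskip\noindent\emph{Step 2: decay in bounded directions.}
We claim that
\begin{equation}\label{eq:fine}
  \|D^k\psi_n(\nu)[g^k]\|_2\le Cn^{-b}\|g\|_\infty^k
  \qquad(g\in L^\infty(\D)).
\end{equation}
Assume $\|g\|_\infty=1$. Consider the Taylor polynomial
\[
  P(\lambda)=F(\nu)+\sum_{j=1}^k\frac{\lambda^j}{j!}D^jF_\nu[g^j]
\]
for \emph{complex} $\lambda$. Choose $\theta\in(0,1)$ with $b<\theta p/4$,
and then $\delta\in(0,1)$ with $\delta(c_1+\dots+c_k)\le1-\theta$. By
\eqref{eq:F},
\[
  |P(\lambda)|\le1-\frac1w+\frac{1-\theta}w=1-\frac\theta w
  \qquad(|\lambda|\le\delta).
\]
Lemma~\ref{lem:decay}, with $w/\theta$ and $\theta p$ in place of $w$ and
$p$, gives $\|T_n(P(\lambda))\|_2\le Cn^{-b}$ on this disk. Now
$T_n(P(\lambda))$ is an $L^2$-valued polynomial in $\lambda$. Its $k$th
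derivative at zero is $D^k\psi_n(\nu)[g^k]$, because the real curves $P(t)$
and $F(\nu+tg)$ in $L^{4n}$ agree to order $k$ at $t=0$. Cauchy's estimate on
$|\lambda|=\delta$ proves \eqref{eq:fine}.

\smallskip\noindent\emph{Step 3: truncation.}
Let $\|h\|_\Phi\le1$ and $g=h\chi_{\{|h|\le Ln\}}$, where $L>0$ is fixed
below. By \eqref{eq:ball}, $\|g\|_{4k}\le\|h\|_{4k}\le C$ and
\[
  \|h-g\|_{4k}^{4k}\le C\int_{\{|h|>Ln\}}e^{|h|/2}\dA\le Ce^{-Ln/2}.
\]
In $D^k\psi_n(\nu)[h^k]$, replace $h$ by $g$ in one slot at a time. Each of
the $k$ errors has $h-g$ in one slot and is estimated by \eqref{eq:crude}.
The remaining term is estimated by \eqref{eq:fine}. Thus
\[
  \|D^k\psi_n(\nu)[h^k]\|_2\le C(Ln)^kn^{-b}+CA_k^ne^{-Ln/(8k)}.
\]
Fix $L$, depending only on $k$, so that $A_ke^{-L/(8k)}\le1/2$. The right
side is then at most $Cn^{k-b}$. Since $D^k\psi_n(\nu)$ is symmetric,
polarization gives the same bound for its norm, up to a factor $k^k/k!$.
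\end{proof}

\subsection{Summation of the series}

\begin{proof}[Proof of Main Theorem~\ref{thm:main}]
Given $\nu_*\in\mathscr D_\Lambda$, choose $p$ with $\Lambda<p<p(\nu_*)$ and
then $b$ with $k+1<b<p/4$. By \eqref{eq:local}, $\int_\D e^{p|\nu|}\dA$ is
bounded on a ball $\mathcal V\subset\mathscr D_\Lambda$ centered at $\nu_*$.
Since $\sum_n n^{k-b}<\infty$, Proposition~\ref{prop:key} shows that the
series
\[
  \omega(\nu)=\sum_{n\ge1}\psi_n(\nu)
\]
and its derivatives of order at most $k$ converge uniformly on $\mathcal V$.
So $\omega:\mathcal V\to L^2(\D)$ is $C^k$, and these derivatives are
bounded. Summing $\psi_{n+1}=F(\nu)\Beurling\psi_n$ gives
\begin{equation}\label{eq:omega}
  \omega(\nu)=F(\nu)\bigl(1+\Beurling\omega(\nu)\bigr).
\end{equation}
Hence $z+\Cauchy\omega(\nu)$ is a $W^{1,2}_{\loc}$ solution of the Beltrami
equation. By Theorem~\ref{thm:david} it equals $\phi\circ f_\nu$ with $\phi$
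entire. The normalizations give $\phi(\zeta)-\zeta\to0$ at infinity, so
$\phi$ is the identity and
\[
  \Sol(\nu)=z+\Cauchy\omega(\nu).
\]
Therefore $\Sol:\mathcal V\to W^{1,2}(B)$ is $C^k$, with bounded derivatives
up to order $k$. When $k=2$, the bound on $D\Sol$ is \eqref{eq:first}. The
bound on $D^2\Sol$, integrated along segments of $\mathcal V$, gives
\eqref{eq:second} and \eqref{eq:third}.

Both factors on the right of \eqref{eq:omega} are $C^1$ with values in
$L^2(\D)$, so we may differentiate that identity in $L^1(\D)$. With
$\mu=F(\nu)$ and $\dot\omega=D\omega(\nu)[\eta]$, we obtain
\[
  \dot\omega-\mu\Beurling\dot\omega
  =DF_\nu(\eta)\bigl(1+\Beurling\omega(\nu)\bigr).
\]
This is \eqref{eq:linearized} for $V=\Cauchy\dot\omega=D\Sol_\nu[\eta]$.

Finally, let $u$ be the difference of two solutions of
\eqref{eq:linearized}. Then $\sigma=\dbar u=\mu\,\dz u$ belongs to $L^2(\D)$,
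and $u=\Cauchy\sigma$ by Weyl's lemma and Liouville's theorem. Thus
$\sigma=\mu\Beurling\sigma$, and the isometry of $\Beurling$ gives
\[
  \int_\C(1-|\mu|^2)|\Beurling\sigma|^2\dA
  =\|\Beurling\sigma\|_2^2-\|\sigma\|_2^2=0 .
\]
As $|\mu|<1$ almost everywhere, $\Beurling\sigma=0$. Hence $\sigma=0$ and
$u=0$.
\end{proof}

\section{The Orlicz heart and the moment threshold}\label{sec:heart}

The Orlicz heart is the subspace $\{\nu:p(\nu)=\infty\}$. It lies in every
$\mathscr D_\Lambda$, so Main Theorem~\ref{thm:main} also contains the
smoothness assertion of \cite[Theorem~5.2]{Mat}, which has a separate proof
there.

\begin{corollary}[Smoothness on the heart]
The restriction of $\Sol$ to the Orlicz heart is real Fr\'echet $C^\infty$
into $W^{1,2}(B)$ for every bounded disk $B$.
\end{corollary}

Each $f_\nu$ belongs to $W^{1,2}_{\loc}$ as soon as $p(\nu)>2$
\cite[Corollary~1.2]{AGRS}. At the end of \cite[Section~4]{Mat} it is left
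open whether this condition also gives local $C^{1,1}$ dependence. It does
not, as one sees by twisting a radial stretching like those in \cite{AGRS}.

\begin{proposition}[A spiral example]
For $\mathcal U=\D$ there is $\nu_0$ with $p(\nu_0)=10$ such that $\Sol$ is
not $C^{1,1}$ into $W^{1,2}(\D)$ on any neighborhood of $\nu_0$.
\end{proposition}

\begin{proof}
Write $z=e^{-t+i\vartheta}\in\D$. For real $|\varepsilon|\le1$ put
$\xi=(1+i\varepsilon)t/5$ and $\nu_\varepsilon=-e^{2i\vartheta}\xi$. This is
a line segment in $L^\Phi$, and $p(\nu_0)=10$. Set
\[
  \tau_\varepsilon(t)=\frac{1-F(\xi)}{1+F(\xi)}
  =\frac{1-i\varepsilon t/5}{\sqrt{1+|\xi|^2}+t/5},\qquad
  g_\varepsilon(z)=\exp\Bigl(i\vartheta-\int_0^t\tau_\varepsilon\Bigr),
\]
and let $g_\varepsilon(z)=z$ off $\D$. Since $|\tau_\varepsilon|\le1$ and
$\operatorname{Re}\tau_\varepsilon\ge(1+t/2)^{-1}$, the map $g_\varepsilon$
extends to a homeomorphism of $\C$ in $W^{1,2}_{\loc}$. Its coefficient in
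$\D$ is
$e^{2i\vartheta}(\tau_\varepsilon-1)/(\tau_\varepsilon+1)=F(\nu_\varepsilon)$,
so $g_\varepsilon=\Sol(\nu_\varepsilon)$.

At $\varepsilon=0$, as $t\to\infty$,
\[
  \tau=\frac5{2t}+O(t^{-3}),\qquad
  \partial_\varepsilon\tau=-\frac i2+O(t^{-2}),\qquad
  \partial_\varepsilon^2\tau=O(t^{-1}).
\]
So the pointwise derivative
$u=\partial_\varepsilon^2g_\varepsilon|_{\varepsilon=0}$ satisfies
$|u|\asymp t^{-5/2}t^2$ for large $t$, and
$\int_\D|u/z|^2\dA=2\pi\int_0^\infty|u|^2\,dt=\infty$.

If $\Sol$ were $C^{1,1}$ near $\nu_0$, the second differences
$u_\varepsilon=(g_\varepsilon+g_{-\varepsilon}-2g_0)/\varepsilon^2$ would
stay bounded in $W^{1,2}(\D)$ as $\varepsilon\to0$. They satisfy
$\partial_\vartheta u_\varepsilon=iu_\varepsilon$, so
$|u_\varepsilon/z|\le|Du_\varepsilon|$. Since $u_\varepsilon\to u$ pointwise,
Fatou's lemma gives a contradiction.
\end{proof}

Thus local $C^{1,1}$ dependence on $\mathscr D_\Lambda$ holds for
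$\Lambda\ge12$ and fails for $\Lambda<10$. We do not decide the range
$10\le\Lambda<12$.

\end{document}
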